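\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tnorm}[1]{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}

\begin{document}

\title[The measure topology on $L$-embedded spaces]{The abstract measure topology on $L$-embedded Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

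\begin{abstract}
Pfitzner defined on every $L$-embedded Banach space a topology $\tau_\mu$ which replaces convergence in measure. He left open whether it is Hausdorff, whether it is metrizable, and whether addition is continuous. We answer the three questions for real and complex scalars. The topology is always Hausdorff, and it is metrizable on separable bounded sets. Addition need not even be sequentially continuous. In fact, $L_1[0,1]$ has $L$-embedded norms, arbitrarily close to the usual one, for which the only vector topology weaker than $\tau_\mu$ is the indiscrete one. We also prove that $\tau_\mu$ is a vector topology if and only if the space is reflexive or has the $1$-strong Schur property.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus X_s$ for a closed subspace $X_s$ such that
\begin{align}\label{Ldecomposition}
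\norm{x+x_s}=\norm{x}+\norm{x_s},\qquad x\in X,\ x_s\in X_s.
\end{align}
This class contains the $L_1$-spaces, the preduals of von Neumann algebras, the Hardy space $H^1$, the quotient $L_1/H^1_0$ and the duals of $M$-embedded spaces; see \cite[Chapter IV]{HWW}.

For $L_1=L_1[0,1]$, the decomposition \eqref{Ldecomposition} is closely tied to convergence in measure. By the theorem of Bukhvalov and Lozanovski\u{\i} \cite{BL77}, a closed subspace of $L_1$ is $L$-embedded exactly when its unit ball is closed in measure. This fact underlies Godefroy's theory of nicely placed subspaces \cite{G84} and the work of Godefroy, Kalton and Li \cite{GKL96}. A general $L$-embedded space has no underlying measure, so one looks for a substitute defined by the norm alone.

A sequence $\{x_n\}$ of non-zero vectors \emph{spans $\ell_1$ asymptotically} if there are $\delta_n\in[0,1)$ with $\delta_n\to0$ such that
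\begin{align}\label{asymptotic}
\Big\|\sum_n\alpha_nx_n\Big\|\ge\sum_n(1-\delta_n)|\alpha_n|\norm{x_n}
\end{align}
for all finitely supported scalar sequences $\{\alpha_n\}$. We call a sequence \emph{$\mu$-null} if it is bounded and each of its subsequences has a further subsequence which is norm null or spans $\ell_1$ asymptotically. The disjointification method of Kadec and Pe\l czy\'nski \cite{KP62} shows that the $\mu$-null sequences of $L_1$ are the bounded sequences tending to zero in measure. Pfitzner obtained the analogue for preduals of finite von Neumann algebras \cite{P02}.

In \cite{P15}, Pfitzner showed that every $L$-embedded space carries a sequential topology $\tau_\mu$ whose null sequences are the $\mu$-null ones. He called it the \emph{abstract measure topology}, and used it to extend the Bukhvalov--Lozanovski\u{\i} criterion and several results of \cite{GKL96} to all $L$-embedded spaces. The topology has also been applied in fixed point theory \cite{J02}. Its most basic properties, however, were left open in \cite{P15}.

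\begin{question}\label{Q}
Let $X$ be an $L$-embedded Banach space. Is $\tau_\mu$ Hausdorff? Is it metrizable? Is addition $\tau_\mu$-continuous?
\end{question}

It is proved in \cite{P15} that $\tau_\mu$-limits of sequences are unique, and that the sum of two $\mu$-null sequences in the predual of a von Neumann algebra is $\mu$-null. The perturbation theory of $\ell_1$-copies used for such preduals was extended to preduals of JBW$^*$-triples by Peralta and Pfitzner \cite{PP16}. These arguments rely on algebraic orthogonality, and to our knowledge Question \ref{Q} has remained open in general. We answer all three parts of it.

\subsection*{Separation and metrizability}

Let $\sigma$ be the weakest topology on $X$ for which all the functions
\begin{align}\label{horofunction}
h_y(x):=\norm{x-y}-\norm{x},\qquad y\in X,
\end{align}
are continuous. This is the topology induced on $X$ by Gromov's horofunction compactification \cite{Gr81}; see \cite{Gu20} for a description of this compactification in the case of $L_1$.

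\begin{theorem}\label{mainHausdorff}
Let $X$ be an $L$-embedded Banach space.
\begin{enumerate}[\rm(i)]
\item The topology $\tau_\mu$ is finer than $\sigma$, and the two agree on every bounded set. In particular, $\tau_\mu$ is Hausdorff. Bounded sets are completely regular Fr\'echet--Urysohn spaces for $\tau_\mu$.
\item The topology $\tau_\mu$ is metrizable on every norm separable bounded set.
\item The topology $\tau_\mu$ is metrizable on $X$ if and only if $X$ is reflexive.
\end{enumerate}
\end{theorem}

\subsection*{Continuity of addition}

The last part of Question \ref{Q} has two readings. Addition is \emph{sequentially continuous} if the sum of any two $\mu$-null sequences is $\mu$-null. It is \emph{jointly continuous} if it is continuous for the product topology $\tau_\mu\times\tau_\mu$. Our main result shows that even the weaker property can fail, and that this cannot be repaired by passing to a coarser topology.

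\begin{theorem}\label{mainL1}
For every $\varepsilon>0$ there is a norm $\tnorm{\cdot}$ on $L_1$ with
$$(1+\varepsilon)^{-1}\norm{f}_1\le\tnorm{f}\le\norm{f}_1,\qquad f\in L_1,$$
such that $X=(L_1,\tnorm{\cdot})$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $X$ is $L$-embedded.
\item The only group topology on $(X,+)$ in which all $\mu$-null sequences of $X$ tend to zero is the indiscrete topology.
\end{enumerate}
In particular, addition is not sequentially continuous in $X$, and every $\tau_\mu$-continuous linear map from $X$ into a Hausdorff topological vector space is zero.
\end{theorem}

After renorming, sequential continuity fails in every space where $\tau_\mu$ differs from the norm topology.

\begin{theorem}\label{mainrenorming}
An $L$-embedded Banach space is reflexive if and only if addition is sequentially continuous for each of its equivalent $L$-embedded norms.
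\end{theorem}

We also characterize both forms of continuity. The $1$-strong Schur property is recalled in Definition \ref{defSchur} below.

\begin{theorem}\label{mainvector}
Let $X$ be an $L$-embedded Banach space.
\begin{enumerate}[\rm(i)]
\item Addition is sequentially continuous if and only if some Hausdorff vector topology on $X$ agrees with $\tau_\mu$ on all bounded sets.
\item The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\tau_\mu$ is a vector topology;
\item addition is jointly continuous;
\item $X$ is reflexive or has the $1$-strong Schur property.
\end{enumerate}
\end{enumerate}
\end{theorem}

The positive results rest on an extraction lemma, proved in Appendix \ref{AppendixA}, which finds $\mu$-null sequences in any bounded set having zero in its $\sigma$-closure. For Theorem \ref{mainL1}, we enlarge the unit ball of $L_1$ so that a prescribed weakly null sequence becomes the difference of two isometric $\ell_1$-bases. We choose this sequence so that each function in a total set splits into an oscillating part and a part with small support. Any topology as in Theorem \ref{mainL1}(ii) must then regard both parts as small.

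Theorem \ref{mainHausdorff} is proved in Section \ref{sec3}, Theorem \ref{mainvector} in Section \ref{sec4}, and Theorems \ref{mainL1} and \ref{mainrenorming} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

The scalars may be real or complex, and $B_X$ is the closed unit ball of $X$. We write $\{e_n\}$ for the unit vector basis of $\ell_1$. A sequence isometrically equivalent to $\{e_n\}$ is called an \emph{isometric $\ell_1$-basis}. The Lebesgue measure of $A\subseteq[0,1]$ is denoted by $|A|$.

\subsection{$L$-embedded spaces}

Our general reference is \cite[Chapter IV]{HWW}. We have $(\ell_1)_s=c_0^\perp\subseteq\ell_\infty^*$, and $(L_1)_s$ consists of the purely finitely additive elements of $L_\infty^*$. If $X$ and $Y$ are $L$-embedded, then so is $X\oplus_1Y$, with singular part $X_s\oplus_1Y_s$.

We use two known facts about a non-reflexive $L$-embedded space $X$:
\begin{enumerate}[\rm(F1)]
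\item $X$ contains a normalized sequence which spans $\ell_1$ asymptotically \cite{P01};
\item $X$ contains a complemented subspace isomorphic to $\ell_1$ (see \cite{P93} and \cite[Section IV.2]{HWW}).
\end{enumerate}

\subsection{The abstract measure topology}

A set $C\subseteq X$ is \emph{$\tau_\mu$-closed} if $x\in C$ whenever $x_n\in C$ and $\{x_n-x\}$ is $\mu$-null. Subsequences of $\mu$-null sequences are $\mu$-null, so this defines a topology, and $\mu$-null sequences tend to zero in it. The topology $\tau_\mu$ is weaker than the norm topology. It is invariant under translations and under multiplication by non-zero scalars. If $X$ is reflexive, then no sequence satisfies \eqref{asymptotic}, and $\tau_\mu$ is the norm topology.

Whether a sequence is $\mu$-null depends only on the norm of its linear span. We use this several times.

\subsection{The horofunction topology}

Let $X$ be any Banach space. The topology $\sigma$ defined by \eqref{horofunction} is weaker than the norm topology. It is translation invariant, because
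$$h_y(x+z)=h_{y-z}(x)-h_{-z}(x).$$
If $x\ne x'$, then $h_{x'}-h_x$ takes the values $\norm{x-x'}$ at $x$ and $-\norm{x-x'}$ at $x'$. Hence $\sigma$ is Hausdorff and completely regular. A net $\{x_\alpha\}$ tends to zero in $\sigma$ if and only if
\begin{align}\label{sigmanull}
\norm{x_\alpha+y}-\norm{x_\alpha}\to\norm{y},\qquad y\in X.
\end{align}

For a norm compact balanced set $K\subseteq X$ and $\varepsilon>0$, put
$$V(K,\varepsilon):=\{x\in X:\ \norm{x+y}\ge\norm{x}+\norm{y}-\varepsilon\ \text{ for all }y\in K\}.$$
This set is $\sigma$-closed. If $F$ is a finite $\varepsilon/4$-net in $K$, then $V(K,\varepsilon)$ contains the $\sigma$-open set
$$\{x:\ \norm{x+y}>\norm{x}+\norm{y}-\varepsilon/2\ \text{ for all }y\in F\}.$$
Since $\norm{x+y}-\norm{x}\le\norm{y}$ always holds, the sets $V(K,\varepsilon)$ form a base of $\sigma$-neighbourhoods of zero. They are balanced: they are invariant under unimodular scalars, and for $0\le t\le1$ we have
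$$\norm{tx+y}-\norm{tx}\ge\norm{x+y}-\norm{x}.$$
Thus the family $\cV$ of all balanced $\sigma$-closed $\sigma$-neighbourhoods of zero is a neighbourhood base, stable under finite intersections.

\section{Separation and metrizability of the abstract measure topology}\label{sec3}

In this section and the next, $X$ is an $L$-embedded Banach space. We begin by locating the weak$^*$ cluster points of $\ell_1$-sequences.

\begin{lemma}\label{singularpart}
Let $\{x_n\}$ be a bounded sequence in $X$ and let $\rho>0$. Assume that for every $\varepsilon>0$ there is $N$ such that
$$\Big\|\sum_{n\ge N}\alpha_nx_n\Big\|\ge(\rho-\varepsilon)\sum_{n\ge N}|\alpha_n|$$
for all finitely supported $\{\alpha_n\}$. If $x+x_s\in X\oplus X_s$ is a weak$^*$ cluster point of $\{x_n\}$, then $\norm{x_s}\ge\rho$.
\end{lemma}

\begin{proof}
Let $C_k$ be the convex hull of $\{x_n:n\ge k\}$. By the Hahn--Banach theorem, there is $\varphi\in B_{X^*}$ with $\operatorname{Re}\varphi(c-x)\ge\operatorname{dist}(x,C_k)$ for all $c\in C_k$. Since $x+x_s$ lies in the weak$^*$ closure of $C_k$, we obtain
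$$\operatorname{dist}(x,C_k)\le\norm{x_s},\qquad k\ge1.$$
Given $\varepsilon$ and the corresponding $N$, we may therefore choose two convex combinations $c,c'\in C_N$ which use disjoint sets of indices and lie within $\norm{x_s}+\varepsilon$ of $x$. Then
$$2(\rho-\varepsilon)\le\norm{c-c'}\le2(\norm{x_s}+\varepsilon),$$
and it remains to let $\varepsilon\to0$.
\end{proof}

The next proposition is known (see \cite{P15} and \cite{J02}). We include its short proof.

\begin{proposition}\label{Opial}
If a bounded sequence in $X$ spans $\ell_1$ asymptotically, then all its weak$^*$ cluster points lie in $X_s$. Every $\mu$-null sequence in $X$ tends to zero in $\sigma$.
\end{proposition}

\begin{proof}
Let $\{x_n\}$ be bounded and span $\ell_1$ asymptotically, and let $\cU$ be a free ultrafilter on $\mathbb N$. Write $u+u_s$ for the weak$^*$ limit of $x_n/\norm{x_n}$ along $\cU$. Then $\norm{u}+\norm{u_s}\le1$, while $\norm{u_s}\ge1$ by Lemma \ref{singularpart}. Hence $u=0$ and $\norm{u_s}=1$.

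Put $r=\lim_\cU\norm{x_n}$. The weak$^*$ limit of $x_n$ along $\cU$ is $ru_s\in X_s$, which proves the first assertion. Moreover,
$$\lim_\cU\norm{x_n+y}\ge\norm{ru_s+y}\stackrel{\eqref{Ldecomposition}}{=}r+\norm{y},\qquad y\in X.$$
The opposite inequality is trivial and $\cU$ is arbitrary, so \eqref{sigmanull} holds. Consequently, every subsequence of a $\mu$-null sequence has a $\sigma$-null subsequence. This gives the second assertion.
\end{proof}

If $\{x_n-x\}$ is $\mu$-null, then \eqref{sigmanull} gives $\norm{x_n}-\norm{x_n-x}\to\norm{x}$. It follows that closed balls are $\tau_\mu$-closed.

\begin{proposition}\label{sequences}
For a sequence $\{x_n\}$ in $X$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\{x_n\}$ is $\mu$-null;
\item $x_n\to0$ in $\tau_\mu$;
\item $\{x_n\}$ is bounded and $x_n\to0$ in $\sigma$.
\end{enumerate}
Moreover, $\sigma\subseteq\tau_\mu$.
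\end{proposition}

\begin{proof}
By Proposition \ref{Opial} and translation invariance, every $\sigma$-closed set is $\tau_\mu$-closed. Thus $\sigma\subseteq\tau_\mu$. The implication (i)$\Rightarrow$(ii) follows from the definition of $\tau_\mu$, and (iii)$\Rightarrow$(i) is Corollary \ref{sigmatomu}.

For (ii)$\Rightarrow$(iii), only boundedness remains to be checked. Suppose that $0<\norm{x_{n_k}}\to\infty$. Every bounded sequence in $D=\{x_{n_k}:k\ge1\}$ has a constant subsequence, and a non-zero constant sequence is not $\mu$-null. Hence $D$ is $\tau_\mu$-closed. As $0\notin D$, this contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainHausdorff}]
(i) Since $\sigma$ is Hausdorff and $\sigma\subseteq\tau_\mu$, the topology $\tau_\mu$ is Hausdorff. Let $A\subseteq X$ be bounded and let $x$ lie in its $\sigma$-closure. Lemma \ref{extraction}, applied with $m=1$ and $A_n=A-x$, yields $x_n\in A$ such that $\{x_n-x\}$ is $\mu$-null. So the $\sigma$-closure of $A$, its $\tau_\mu$-closure, and the set of $\tau_\mu$-limits of sequences from $A$ all coincide. Thus the two topologies agree on bounded sets, and such sets are Fr\'echet--Urysohn. They are completely regular because $\sigma$ is.

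(ii) Let $A$ be bounded and norm separable, and let $Y$ be its closed linear span. Denote by $\sigma_Y$ the horofunction topology of the Banach space $Y$. Since $|h_y-h_{y'}|\le\norm{y-y'}$, this topology is generated by the functions $h_y$ with $y$ in a countable dense subset of $Y$. Being Hausdorff, it is metrizable. It is also weaker than the restriction of $\tau_\mu$ to $Y$.

Conversely, suppose that $x_n\to x$ in $(A,\sigma_Y)$. Corollary \ref{sigmatomu} holds in every Banach space, and applied in $Y$ it shows that $\{x_n-x\}$ is $\mu$-null. Thus the identity map from $(A,\sigma_Y)$ to $(A,\tau_\mu)$ is sequentially continuous, and hence continuous.

(iii) If $X$ is reflexive, then $\tau_\mu$ is the norm topology. Otherwise, take a normalized $\mu$-null sequence $\{u_n\}$ from (F1). Suppose that $O_1\supseteq O_2\supseteq\cdots$ is a base of $\tau_\mu$-neighbourhoods of zero. For each $k$, the sequence $\{ku_n\}_n$ is $\mu$-null, so $ku_{n_k}\in O_k$ for some $n_k$. Then $\{ku_{n_k}\}_k$ is an unbounded $\tau_\mu$-null sequence, contrary to Proposition \ref{sequences}.
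\end{proof}

\section{The abstract measure topology and vector topologies}\label{sec4}

We use the mixed topology of Wiweger \cite{W61} associated with the norm and $\sigma$. Since $\sigma$ need not be a vector topology, we verify the required properties directly. For a sequence $\{U_k\}$ in $\cV$, put
\begin{align}\label{mixed}
W(\{U_k\}):=\bigcup_{n=1}^\infty\ \sum_{k=1}^n(U_k\cap kB_X).
\end{align}
These sets are balanced and form a filter base. Each contains a norm ball around zero, so they are absorbing. If $U_k'=U_{2k-1}\cap U_{2k}$, then
$$W(\{U_k'\})+W(\{U_k'\})\subseteq W(\{U_k\}).$$
Therefore the sets \eqref{mixed} form a neighbourhood base at zero for a vector topology $\gamma$ on $X$, which need not be Hausdorff.

The set $W(\{U_k\})$ contains each $U_k\cap kB_X$. By translation invariance, $\gamma$ is weaker than $\sigma$ on every bounded set. In particular, $\mu$-null sequences are $\gamma$-null, and so
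\begin{align}\label{gammaweaker}
\gamma\subseteq\tau_\mu.
\end{align}

\begin{lemma}\label{localaddition}
Assume that addition is sequentially continuous in $X$. For every $V\in\cV$ and $M>0$ there is $V'\in\cV$ such that
$$(V'\cap MB_X)+(V'\cap MB_X)\subseteq V.$$
\end{lemma}

\begin{proof}
Otherwise, the set $A=\{(x,y)\in(MB_X)^2:x+y\notin V\}$ meets $V'\times V'$ for all $V'\in\cV$. Lemma \ref{extraction}, with $m=2$ and $A_n=A$, gives $\mu$-null sequences $\{x_n\}$ and $\{y_n\}$ with $x_n+y_n\notin V$ for all $n$. By assumption $\{x_n+y_n\}$ is $\mu$-null, which contradicts Proposition \ref{Opial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainvector}{\rm(i)}]
Suppose that a vector topology agrees with $\tau_\mu$ on bounded sets. The sum of two $\mu$-null sequences is bounded and tends to zero in that topology. It is therefore $\mu$-null, by Proposition \ref{sequences}.

Conversely, assume that addition is sequentially continuous. Fix $V\in\cV$ and $r>0$. Put $r_1=r$, $r_{k+1}=r_k+k$ and $V_1=V$. By Lemma \ref{localaddition}, we can choose $V_2,V_3,\ldots\in\cV$ successively so that
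\begin{align}\label{chain}
(V_{k+1}\cap r_{k+1}B_X)+(V_{k+1}\cap r_{k+1}B_X)\subseteq V_k,\qquad k\ge1.
\end{align}
Set $U_k=V_{k+1}$. We claim that
\begin{align}\label{trace}
W(\{U_k\})\cap rB_X\subseteq V.
\end{align}
Let $x=u_1+\cdots+u_n\in rB_X$, where $u_k\in U_k\cap kB_X$. The tails
$$t_k:=u_k+\cdots+u_n=x-u_1-\cdots-u_{k-1},\qquad 1\le k\le n+1,$$
satisfy $\norm{t_k}\le r_k$, and $t_{n+1}=0\in V_{n+1}$. If $t_{k+1}\in V_{k+1}$, then $t_k=u_k+t_{k+1}\in V_k$ by \eqref{chain}. Downward induction gives $x=t_1\in V$, as claimed.

By \eqref{trace} and translation invariance, $\gamma$ agrees with $\sigma$, and hence with $\tau_\mu$, on every bounded set. In particular, $\gamma$ separates any two points, so it is Hausdorff.
\end{proof}

Pfitzner's result on sums of $\mu$-null sequences in von Neumann preduals \cite{P15} now has the following consequence. No trace is needed, so algebras of type III are included.

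\begin{corollary}
The predual of every von Neumann algebra $\cM$ carries a Hausdorff vector topology which agrees with $\tau_\mu$ on bounded sets. If $\cM_*$ is separable, then this topology is metrizable on bounded sets.
\end{corollary}

We turn to joint continuity.

\begin{definition}\label{defSchur}
A Banach space has the \emph{$1$-strong Schur property} if, for all $\delta,\varepsilon>0$, every bounded sequence with $\norm{x_n-x_m}\ge\delta$ for $n\ne m$ has a subsequence such that
$$\Big\|\sum_k\alpha_kx_{n_k}\Big\|\ge\Big(\frac\delta2-\varepsilon\Big)\sum_k|\alpha_k|$$
for all finitely supported $\{\alpha_k\}$.
\end{definition}

For subspaces of $L_1$, the relation between this property and compactness in measure is well known; see \cite{GKL96}. We need the following abstract form of it.

\begin{proposition}\label{Schur}
The ball $B_X$ is $\tau_\mu$-sequentially compact if and only if $X$ has the $1$-strong Schur property. In this case, addition is sequentially continuous.
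\end{proposition}

\begin{proof}
Assume that $B_X$ is sequentially compact, and let $\{x_n\}$ be bounded and $\delta$-separated. Passing to a subsequence, we may write $x_n=x+z_n$, where $\{z_n\}$ is $\mu$-null and $\norm{z_n}\to\rho$. Clearly $\rho\ge\delta/2$. Apply Lemma \ref{extraction} with $A_n=\{z_k:k\ge n\}$ and $G=\operatorname{span}\{x\}$. We obtain $k_n\ge n$ such that, for large $N$,
$$\Big\|\sum_{n\ge N}\alpha_nx_{k_n}\Big\|=\Big\|\Big(\sum_{n\ge N}\alpha_n\Big)x+\sum_{n\ge N}\alpha_nz_{k_n}\Big\|\ge\sum_{n\ge N}(1-2^{-n})|\alpha_n|\norm{z_{k_n}}.$$
Keeping only large $n$ along which $k_n$ increases, we get the subsequence required in Definition \ref{defSchur}.

Conversely, assume that $X$ has the $1$-strong Schur property, and let $\{x_n\}\subseteq B_X$. By Ramsey's theorem and a diagonal argument, we may assume that $\norm{x_n-x_m}\to\delta$ as $n,m\to\infty$ with $n\ne m$. If $\delta=0$, then the sequence converges in norm. Let $\delta>0$. After repeated use of Definition \ref{defSchur} and another diagonal argument, we may assume that the hypothesis of Lemma \ref{singularpart} holds with $\rho=\delta/2$.

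Let $x+x_s$ be the weak$^*$ limit of $\{x_n\}$ along a free ultrafilter $\cU$. Then $\norm{x_s}\ge\delta/2$. We also have
$$\norm{x_n-x}+\norm{x_s}\stackrel{\eqref{Ldecomposition}}{=}\norm{x_n-x-x_s}\le\limsup_m\norm{x_n-x_m},$$
and the right-hand side tends to $\delta$. Hence $\limsup_n\norm{x_n-x}\le\delta/2\le\norm{x_s}$. For $y\in X$, it follows that
$$\lim_\cU\norm{x_n-x+y}\ge\norm{x_s+y}=\norm{x_s}+\norm{y}\ge\lim_\cU\norm{x_n-x}+\norm{y}.$$
By \eqref{sigmanull}, zero is a $\sigma$-cluster point of $\{x_n-x\}$. By Corollary \ref{sigmatomu}, a subsequence of $\{x_n\}$ converges to $x$ in $\tau_\mu$. Finally, $x\in B_X$ because $B_X$ is $\tau_\mu$-closed.

For the last assertion, let $\{x_n\}$ and $\{y_n\}$ be $\mu$-null. Every subsequence of $\{x_n+y_n\}$ has a further subsequence with a $\tau_\mu$-limit $z$, and it suffices to show that $z=0$. After passing to subsequences, each of $\{x_n\}$, $\{y_n\}$ and $\{x_n+y_n-z\}$ is norm null or spans $\ell_1$ asymptotically. By Proposition \ref{Opial}, their weak$^*$ limits along a free ultrafilter lie in $X_s$. Therefore $z\in X\cap X_s=\{0\}$.
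\end{proof}

In the next proof, the closed set $F$ is modelled on a standard obstruction to joint continuity in direct limits of groups (cf.\ \cite{Y98}). The last step follows the pattern of the Banach--Dieudonn\'e theorem.

\begin{proof}[Proof of Theorem \ref{mainvector}{\rm(ii)}]
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Suppose that (b) holds and (c) fails. By (F1), there is a normalized $\mu$-null sequence $\{u_n\}$. By Proposition \ref{Schur}, there is a sequence $\{a_n\}\subseteq B_X$ with no $\tau_\mu$-convergent subsequence. Put
$$F:=\{ku_n+k^{-1}a_n:\ k\ge2,\ n\ge1\}.$$
Since $\norm{ku_n+k^{-1}a_n}\ge k-1/2$, we have $0\notin F$.

We claim that $F$ is $\tau_\mu$-closed. Let a sequence from $F$ converge to $z$. It is bounded, so we may assume that the parameter $k$ is constant along it. If the parameter $n$ is constant along a subsequence, then $z\in F$. Otherwise, $ku_{n_i}+k^{-1}a_{n_i}\to z$ for some $n_1<n_2<\cdots$. Adding the null sequence $\{-ku_{n_i}\}$ and using (b), we get $a_{n_i}\to kz$, which is impossible. This proves the claim.

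By (b), there is a $\tau_\mu$-neighbourhood $O$ of zero with $(O+O)\cap F=\emptyset$. Choose $k\ge2$ with $k^{-1}B_X\subseteq O$, and then $n$ with $ku_n\in O$. Then $ku_n+k^{-1}a_n\in(O+O)\cap F$, a contradiction.

(c)$\Rightarrow$(a). The reflexive case is clear. Let $X$ have the $1$-strong Schur property. By Proposition \ref{Schur}, closed balls are $\tau_\mu$-sequentially compact and addition is sequentially continuous. In view of \eqref{gammaweaker}, it suffices to show that every $\tau_\mu$-open set $O\ni0$ contains a set of the form \eqref{mixed}. We choose $U_1,U_2,\ldots\in\cV$ inductively so that
$$S_n:=\sum_{k=1}^n(U_k\cap kB_X)\subseteq O,\qquad S_0:=\{0\}.$$
Suppose that $S_{n-1}\subseteq O$. Being a finite sum of sequentially compact sets, $S_{n-1}$ is sequentially compact. If there is no suitable $U_n$, then the set
$$\{u\in nB_X:\ S_{n-1}+u\not\subseteq O\}$$
meets every member of $\cV$. Lemma \ref{extraction} then gives a $\mu$-null sequence $\{v_i\}$ and $s_i\in S_{n-1}$ with $s_i+v_i\notin O$. Along a subsequence, $s_i\to s\in S_{n-1}$. Hence $s_i+v_i\to s\in O$, a contradiction. Thus $\tau_\mu=\gamma$.
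\end{proof}

\begin{remark}
The two forms of continuity differ already for $L_1$ with its usual norm. Addition is sequentially continuous there. It is not jointly continuous, since $L_1$ is neither reflexive nor a Schur space.
\end{remark}

\section{$L$-embedded spaces in which addition is not sequentially continuous}\label{sec5}

Both examples come from the following renorming. Its first part is an instance of the stability of $L$-embedded spaces under quotients by $L$-embedded subspaces (see \cite{Li87} and \cite[Section IV.1]{HWW}). We give a direct proof.

\begin{lemma}\label{renorming}
Let $Z$ be $L$-embedded, and let $T\colon\ell_1\to Z$ be a bounded operator with $T^{**}(c_0^\perp)\subseteq Z_s$. Define
\begin{align}\label{newnorm}
\tnorm{z}:=\inf_{b\in\ell_1}\big(\norm{z-Tb}+\norm{b}_1\big),\qquad z\in Z.
\end{align}
\begin{enumerate}[\rm(i)]
\item We have $\max\{1,\norm{T}\}^{-1}\norm{z}\le\tnorm{z}\le\norm{z}$. The space $(Z,\tnorm{\cdot})$ is $L$-embedded, with the same singular part $Z_s$.
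\item Let $R\colon Z\to\ell_1$ be a contraction such that $RT$ is the identity, and let $u_n\in B_Z$ satisfy $Ru_n=e_n$. Then both $\{u_n\}$ and $\{Te_n\}$ are isometric $\ell_1$-bases in $(Z,\tnorm{\cdot})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the upper estimate, take $b=0$. The lower estimate follows from $\norm{z}\le\norm{z-Tb}+\norm{T}\norm{b}_1$.

The map $(z,b)\mapsto z+Tb$ is a metric surjection of $Z\oplus_1\ell_1$ onto $(Z,\tnorm{\cdot})$, so its second adjoint is a metric surjection too. Let $z\in Z$ and $z_s\in Z_s$. Since $\ell_1^{**}=\ell_1\oplus_1c_0^\perp$ and $T^{**}(c_0^\perp)\subseteq Z_s$, the new bidual norm satisfies
\begin{align*}
\tnorm{z+z_s}&=\inf_{b\in\ell_1,\ \beta\in c_0^\perp}\big(\norm{(z-Tb)+(z_s-T^{**}\beta)}+\norm{b}_1+\norm{\beta}\big)\\
&\stackrel{\eqref{Ldecomposition}}{=}\tnorm{z}+\inf_{\beta\in c_0^\perp}\big(\norm{z_s-T^{**}\beta}+\norm{\beta}\big).
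\end{align*}
Taking $z=0$ shows that the last infimum equals $\tnorm{z_s}$.

(ii) For $z\in Z$ and $b\in\ell_1$, we have $Rz=R(z-Tb)+b$. Hence $\norm{Rz}_1\le\tnorm{z}$. The vectors $u_n$ and $Te_n$ have new norm at most one, and $R$ maps both to $e_n$. The triangle inequality gives the upper $\ell_1$-estimates, and applying $R$ gives the lower ones.
\end{proof}

Our first example is almost isometric to $\ell_1$.

\begin{proposition}\label{l1example}
For every $\varepsilon>0$ there is an $L$-embedded space $E$, at Banach--Mazur distance at most $1+\varepsilon$ from $\ell_1$, which contains isometric $\ell_1$-bases $\{u_n\}$ and $\{v_n\}$ such that $\{v_n-u_n\}$ has no $\mu$-null subsequence.
\end{proposition}

\begin{proof}
Let $0<\theta\le1$, and put $N(b)=\norm{b}_1+\theta\norm{b}_2$ for $b\in\ell_1$. The map $b\mapsto(b,\theta b)$ embeds $(\ell_1,N)$ isometrically into $\ell_1\oplus_1\ell_2$. Since $\ell_2\subseteq c_0$, the second adjoint of the inclusion $\ell_1\to\ell_2$ vanishes on $c_0^\perp$. The bidual norm is therefore given by
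$$N(b+\beta)=N(b)+\norm{\beta},\qquad b\in\ell_1,\ \beta\in c_0^\perp.$$
So $Z=\ell_1\oplus_1(\ell_1,N)$ is $L$-embedded, and $Z_s=c_0^\perp\oplus c_0^\perp$. Define
$$Tb=(b,\theta b),\qquad R(a,b)=a,\qquad u_n=(e_n,0),\qquad v_n=Te_n.$$
By Lemma \ref{renorming}, the space $E=(Z,\tnorm{\cdot})$ is $L$-embedded, and $\{u_n\}$, $\{v_n\}$ are isometric $\ell_1$-bases in it. Its distance from $\ell_1$ is at most $(1+\theta)(1+\theta+\theta^2)$, which is less than $1+\varepsilon$ for small $\theta$.

Since $N(\theta b)\le2\norm{b}_1$, we have
$$\tnorm{(0,c)}\stackrel{\eqref{newnorm}}{=}\inf_{b\in\ell_1}\big(2\norm{b}_1+N(c-\theta b)\big)=N(c),\qquad c\in\ell_1.$$
Thus the vectors $d_n=v_n-u_n=(0,\theta e_n)$ satisfy
$$\tnorm{d_n}=\theta(1+\theta),\qquad\tnorm{d_n+d_m}=\theta(2+\sqrt2\,\theta)<2\theta(1+\theta),\quad n\ne m.$$
No subsequence of $\{d_n\}$ is norm null or satisfies \eqref{asymptotic}.
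\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrenorming}]
In a reflexive space, the $\mu$-null sequences for any equivalent norm are the norm null ones. Let $X$ be $L$-embedded and non-reflexive. By (F2), $X$ is isomorphic to $X\oplus\ell_1$. It is therefore isomorphic to the $L$-embedded space $X\oplus_1E$, where $E$ is given by Proposition \ref{l1example}. In this space, $\{(0,v_n)\}$ and $\{(0,-u_n)\}$ are $\mu$-null, but their sum is not.
\end{proof}

In the space $E$, all $\mu$-null sequences still tend to zero coordinatewise, by Proposition \ref{Opial}. To exclude every Hausdorff vector topology, we use the absence of atoms.

\begin{proof}[Proof of Theorem \ref{mainL1}]
Fix $0<\theta\le\min\{\varepsilon,1/2\}$.

\smallskip
{\bf Step 1. A weakly null sequence.}
For $j\ge1$, put
$$A_j=[2^{-j},2^{-j+1}),\qquad u_j=|A_j|^{-1}\chi_{A_j}.$$
Define contractions $J\colon\ell_1\to L_1$ and $R\colon L_1\to\ell_1$ by
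$$Jb=\sum_jb_ju_j,\qquad Rf=\Big\{\int_{A_j}f\Big\}_{j=1}^\infty.$$
Then $Ru_j=e_j$.

Let $\mathcal D$ be the family of half-open dyadic intervals contained in some $A_j$, and put $g_I=|I|^{-1}\chi_I$ for $I\in\mathcal D$. The linear span of these functions is dense in $L_1$. Given $I\in\mathcal D$, $m\ge2$ and $n\ge1$, divide $I$ into $2^n$ equal intervals. Let $B_{I,m,n}$ be the union of their initial segments of relative length $2^{-m}$. Then
\begin{align}\label{smallsupport}
B_{I,m,n}\subseteq I,\qquad|B_{I,m,n}|=2^{-m}|I|.
\end{align}
Put $f_{I,m,n}=|B_{I,m,n}|^{-1}\chi_{B_{I,m,n}}$. For fixed $I$ and $m$, these functions are uniformly bounded. For every dyadic interval $D$, we have $\int_Df_{I,m,n}=\int_Dg_I$ when $n$ is large. Hence
\begin{align}\label{weaklimit}
f_{I,m,n}\to g_I\quad\text{weakly in }L_1\text{ as }n\to\infty.
\end{align}

Enumerate the pairs $(I,m)$ as $(I_k,m_k)$, $k\ge1$, and fix a bijection $(k,n)\mapsto j(k,n)$ of $\mathbb N^2$ onto $\mathbb N$. Define
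\begin{align}\label{defw}
w_{j(k,n)}:=\theta2^{-k}\big(g_{I_k}-f_{I_k,m_k,n}\big).
\end{align}
We have $\|w_{j(k,n)}\|_1\le\theta2^{1-k}\le\theta$. Together with \eqref{weaklimit}, this shows that for $\varphi\in L_\infty$ and $\eta>0$ the inequality $|\int\varphi w_j|>\eta$ holds for only finitely many $j$. Thus $\{w_j\}$ is weakly null. Each $w_j$ has integral zero and is supported in one of the intervals $A_i$, so $Rw_j=0$.

\smallskip
{\bf Step 2. The new norm.}
Define $S\colon\ell_1\to L_1$ by $Se_j=w_j$, and let $T=J+S$. Then $\norm{T}\le1+\theta$, and $RT$ is the identity.

Let $\beta\in c_0^\perp$. Since $\{w_j\}$ is weakly null, $S^*(L_\infty)\subseteq c_0$, and so $S^{**}\beta=0$. If $\varphi\in L_\infty$ vanishes on $[0,2^{-j})$, then $J^*\varphi$ is finitely supported and $(J^{**}\beta)(\varphi)=0$. Thus $J^{**}\beta$ is concentrated on $[0,2^{-j})$ for every $j$, and hence it is purely finitely additive. We conclude that $T^{**}(c_0^\perp)\subseteq(L_1)_s$.

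Let $\tnorm{\cdot}$ be defined by \eqref{newnorm}, and let $X=(L_1,\tnorm{\cdot})$. Lemma \ref{renorming} gives the required norm estimates and assertion (i). It also shows that
\begin{align}\label{twobases}
\{u_j\}\ \text{ and }\ \{u_j+w_j\}\ \text{ are isometric $\ell_1$-bases in $X$.}
\end{align}

\smallskip
{\bf Step 3. Functions with small supports.}
Let $B$ be a measurable set with $|B\cap A_j|\le|A_j|/2$ for all $j$. Then $\norm{\chi_BTb}_1\le(1/2+\theta)\norm{b}_1\le\norm{b}_1$ for $b\in\ell_1$. If $f$ is supported in $B$, it follows that
$$\norm{f}_1\le\norm{\chi_B(f-Tb)}_1+\norm{\chi_BTb}_1\le\norm{f-Tb}_1+\norm{b}_1.$$
Hence $\tnorm{f}=\norm{f}_1$ for all such $f$.

Fix $I\in\mathcal D$ and arbitrary positive integers $n_2,n_3,\ldots$. We claim that
\begin{align}\label{diagonal}
\{f_{I,m,n_m}\}_{m=2}^\infty\ \text{ is $\mu$-null in $X$.}
\end{align}
This sequence is normalized in $L_1$, and the measures of its supports tend to zero. It therefore satisfies \eqref{sigmanull} for the usual norm, and is $\mu$-null in $(L_1,\norm{\cdot}_1)$ by Corollary \ref{sigmatomu}. By \eqref{smallsupport}, the set $B=\bigcup_{m\ge2}B_{I,m,n_m}$ is contained in $I$ and has measure at most $|I|/2$. So the two norms agree on the linear span of the sequence, and \eqref{diagonal} follows.

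\smallskip
{\bf Step 4. Proof of {\rm(ii)}.}
Let $\cT$ be a group topology on $(X,+)$ in which every $\mu$-null sequence tends to zero. Let $H$ be the intersection of all $\cT$-neighbourhoods of zero. This is a $\cT$-closed subgroup. It is also norm closed, because norm null sequences are $\mu$-null.

Fix $I\in\mathcal D$ and a scalar $\lambda\ne0$. Let $O$ be a $\cT$-neighbourhood of zero, and choose another one, $O'$, with $O'+O'\subseteq O$. Given $m\ge2$, let $k$ be the index of the pair $(I,m)$, and put $c=\lambda2^k/\theta$. Then
$$\lambda(g_I-f_{I,m,n})\stackrel{\eqref{defw}}{=}c\big(u_{j(k,n)}+w_{j(k,n)}\big)-c\,u_{j(k,n)}.$$
By \eqref{twobases}, the right-hand side is a difference of two sequences which are $\mu$-null as $n\to\infty$. So it tends to zero in $\cT$, and we may choose $n_m$ such that
$$\lambda(g_I-f_{I,m,n_m})\in O'.$$
Having made this choice for every $m\ge2$, we apply \eqref{diagonal}. It gives an $m$ with $\lambda f_{I,m,n_m}\in O'$. Consequently,
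$$\lambda g_I=\lambda(g_I-f_{I,m,n_m})+\lambda f_{I,m,n_m}\in O'+O'\subseteq O.$$
Since $O$ was arbitrary, $\lambda g_I\in H$. Thus the norm closed subgroup $H$ contains the linear span of $\{g_I:I\in\mathcal D\}$, and $H=X$. This means that $\cT$ is indiscrete.

\smallskip
Finally, Theorem \ref{mainvector}(i) and (ii) above show that addition is not sequentially continuous in $X$. If $\Phi$ is a $\tau_\mu$-continuous linear map from $X$ into a Hausdorff topological vector space, then the topology induced on $X$ by $\Phi$ is indiscrete by (ii). Hence $\Phi=0$.
\end{proof}

\begin{remark}
The norm of Theorem \ref{mainL1} has the same decomposition \eqref{Ldecomposition} as the usual norm of $L_1$. So $\tau_\mu$ is not determined by the Banach space up to isomorphism together with its $L$-projection. Ordinary convergence in measure is of course still a Hausdorff vector topology on $X$, but the isometric $\ell_1$-basis $\{u_j+w_j\}$ does not tend to zero in it. Our results do not address possible substitutes for convergence in measure in which some $\mu$-null sequences are allowed to diverge.
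\end{remark}

\appendix

\section{Extraction of asymptotically isometric $\ell_1$-sequences}\label{AppendixA}

Here $X$ is an arbitrary Banach space. The following lemma adapts the usual construction of asymptotically isometric copies of $\ell_1$ (cf.\ \cite{DL97,P01}). We need it for sets rather than sequences, and for several coordinates at once.

\begin{lemma}\label{extraction}
Let $m\in\mathbb N$ and $M>0$, and let $G\subseteq X$ be a finite-dimensional subspace. Let $A_1,A_2,\ldots\subseteq(MB_X)^m$ be such that $A_n\cap V^m\ne\emptyset$ for all $n$ and all $V\in\cV$. Then there are $a_n\in A_n$ such that each of the $m$ coordinate sequences $\{x_n\}$ of $\{a_n\}$ is $\mu$-null. Moreover, with $\Lambda=\{n:\norm{x_n}>1/n\}$, we have
\begin{align}\label{lowerestimate}
\Big\|y+\sum_{n\in\Lambda}\alpha_nx_n\Big\|\ge\sum_{n\in\Lambda}(1-2^{-n})|\alpha_n|\norm{x_n}
\end{align}
for all $y\in G$ and all finitely supported $\{\alpha_n\}$.
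\end{lemma}

\begin{proof}
Put $\eta_n=2^{-n-1}$. Suppose that $a_1,\ldots,a_{n-1}$ have been chosen, and let $G_n$ be the linear span of $G$ and all their coordinates. Choose
$$a_n\in A_n\cap V\big((2M/\eta_n)B_{G_n},\ \eta_n/n\big)^m.$$

Fix a coordinate sequence $\{x_n\}$. Let $n\in\Lambda$ and $z\in G_n$. If $\norm{z}\le2M/\eta_n$, then
$$\norm{z+x_n}\ge\norm{z}+\norm{x_n}-\eta_n/n\ge\norm{z}+(1-\eta_n)\norm{x_n}.$$
If $\norm{z}>2M/\eta_n$, then
$$\norm{z+x_n}\ge\norm{z}+\norm{x_n}-2M\ge(1-\eta_n)\norm{z}+\norm{x_n}.$$
By homogeneity, for every scalar $\alpha$,
$$\norm{z+\alpha x_n}\ge(1-\eta_n)\big(\norm{z}+|\alpha|\norm{x_n}\big),\qquad z\in G_n,\ n\in\Lambda.$$
We apply this inequality repeatedly, starting from the largest index. Since $\prod_{k\ge n}(1-\eta_k)\ge1-2^{-n}$, we obtain \eqref{lowerestimate}.

Every subsequence of $\{x_n\}$ has a further subsequence indexed either within $\Lambda$ or within its complement. In the first case it spans $\ell_1$ asymptotically, by \eqref{lowerestimate}. In the second case it is norm null. Thus $\{x_n\}$ is $\mu$-null.
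\end{proof}

\begin{corollary}\label{sigmatomu}
Let $\{x_n\}$ be a bounded sequence in a Banach space. If zero is a $\sigma$-cluster point of $\{x_n\}$, then $\{x_n\}$ has a $\mu$-null subsequence. If $x_n\to0$ in $\sigma$, then $\{x_n\}$ is $\mu$-null.
\end{corollary}

\begin{proof}
Lemma \ref{extraction}, with $A_n=\{x_k:k\ge n\}$, gives a $\mu$-null sequence $\{x_{k_n}\}$ with $k_n\ge n$. Passing to a subsequence along which $k_n$ increases proves the first assertion. For the second, apply the first to every subsequence of $\{x_n\}$.
\end{proof}

\end{document}
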